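\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}
\newcommand{\ve}{\varepsilon}
\newcommand{\La}{\Lambda}
\newcommand{\om}{\omega}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[Commutators of Hermite Bochner--Riesz means]{The sharp range for commutators of Bochner--Riesz means for the Hermite operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H=-\Delta+|x|^2$ on $\RR^n$, $n\ge2$, and let $1<q<\infty$. We show that the commutators $[b,S_R^\delta(H)]$ are bounded on $L^q(\RR^n)$, uniformly in $R$, for every $b\in\BMO$ if and only if
\[
\delta>\max\Big\{0,\ \frac{n+1}3\Big|\frac1q-\frac12\Big|-\frac16,\ n\Big|\frac1q-\frac12\Big|-\frac12\Big\}.
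\]
We also determine the critical index of the means $S_R^\delta(H)$ in every dimension. The sufficiency uses Euclidean consequences of the recent proof of the local smoothing conjecture.
\end{abstract}

\maketitle

\section{Introduction}

For $\delta\ge0$ and $R>0$, the classical Bochner--Riesz operator on $\RR^n$ is $S_R^\delta=(1+\Delta/R^2)_+^\delta$. For a function $b$ and an operator $T$ we write $[b,T]f=bTf-T(bf)$. Put
\[
\kappa(q)=\Big|\frac1q-\frac12\Big|,\qquad \delta(q)=\max\Big\{n\kappa(q)-\frac12,\,0\Big\}.
\]
Let $b\in\BMO(\RR^n)$. Hu and Lu \cite{HL} proved that $[b,S_R^\delta]$ is bounded on $L^q$ for $\delta>\delta(q)$, assuming in addition that $\delta>(n-1)/(2n+2)$ when $n\ge3$. For positive $\delta$, the necessity of $\delta>\delta(q)$ is due to Lu and Xia \cite{LX}.

This paper treats the same problem for the Hermite operator $H=-\Delta+|x|^2$ on $\RR^n$, $n\ge2$. If $\Pi_k$ is the projection onto the eigenspace with eigenvalue $2k+n$, its Bochner--Riesz means are
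\[
S_R^\delta(H)=\sum_{k\ge0}\Big(1-\frac{2k+n}{R^2}\Big)_+^\delta\Pi_k .
\]
They are uniformly bounded on every $L^q$ for $\delta>(n-1)/2$ by work of Thangavelu \cite{Th}, and for $\delta>\delta(q)$ when $\kappa(q)\ge1/n$ by work of Karadzhov \cite{K}. Lee and Ryu \cite{LR} obtained sharp local estimates in a larger range. They also found that the global estimate requires
\[
\delta\ge\gamma(q):=\frac{n+1}3\kappa(q)-\frac16,
\]
and asked whether it holds up to this new lower bound.

For the commutators, the estimate in question is
\begin{equation}\label{main}
\sup_{R>0}\big\|[b,S_R^\delta(H)]\big\|_{q\to q}\le C\|b\|_{\BMO}\qquad\text{for all }b\in\BMO(\RR^n).
\end{equation}
Chen, Lin and Yan \cite{CLY}, building on \cite{CTW}, proved \eqref{main} for $p<q<p'$ and $\delta>\delta(p)$, where $1\le p\le2n/(n+2)$. For a given $q$ this is the range $\delta>\max\{\delta(q),1/2\}$. Weighted $L^2$ estimates were later obtained in \cite{CL}. We find the exact range. Set
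\[
\delta_H(q)=\max\{\delta(q),\gamma(q)\}.
\]

\begin{theorem}\label{T1}
Let $n\ge2$, $1<q<\infty$ and $\delta\ge0$. Then \eqref{main} holds if and only if $\delta>\delta_H(q)$.
\end{theorem}

This lowers the order required in \cite{CLY} whenever $\kappa(q)<1/n$, so for every $q$ when $n=2$. The proof also answers the question of Lee and Ryu in all dimensions.

\begin{theorem}\label{T2}
Let $n\ge2$, $1\le q\le\infty$ and $\delta>\delta_H(q)$. Then $\sup_{R>0}\|S_R^\delta(H)\|_{q\to q}<\infty$.
\end{theorem}

The positive results rest on three Euclidean estimates, stated in Lemma~\ref{Euc}. These follow from OpenAI's proof of the local smoothing conjecture \cite{O} and from Temur's square function theorem \cite{Te}. Both works are recent preprints. We quote them without proof and use them only through that lemma. The necessity in Theorem~\ref{T1} does not depend on them.

The Euclidean results do not transfer directly, because the trajectories of $H$ are ellipses and $\delta_H\neq\delta$. Three exponents occur in the proof:
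\[
p_0=\frac{2(n+1)}n\ <\ p_1=\frac{2n}{n-1}\ <\ p_2=\frac{2(2n-1)}{2n-3}.
\]
The graph of $\delta_H$ has corners at $p_0$ and $p_2$. At $p_0$ we pass to the free Schr\"odinger equation by the lens transform. The main work is at $p_2$. As in Koch and Tataru \cite{KT}, we decompose dyadically towards the turning sphere. After scaling, the frequency is $1$ and the potential varies on a scale $N$. We show that a reverse square function estimate in $L^{p_1}$ survives on balls of radius up to $N^{4/5}$. On these balls the trajectories can be straightened by moving points in a single direction, so the Nikodym estimate loses in only one variable. Combining these facts with the bound at $p_0$ controls the low level sets. For the high level sets, interactions beyond distance $N^{4/5}$ can be discarded by an argument in the spirit of Bourgain \cite{B}. The two ranges of levels meet.

\section{Preliminaries}

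We write $\|T\|_{p\to s}$ for the norm of $T:L^p\to L^s$, $\chi_E$ for the characteristic function of $E$, and $cB$ for the concentric dilate of a cube $B$.

\begin{lemma}\label{Euc}
The following estimates hold for every $\ve>0$.

{\rm(i)} Let $0<\rho\le1$, and let $\theta$ run over a $c\rho$-separated subset of $\mathbb S^{n-1}$. If $\widehat{f_\theta}$ is supported in $\{|\xi-\theta|\le C\rho,\ ||\xi|-1|\le C\rho^2\}$, then
\[
\Big\|\sum_\theta f_\theta\Big\|_{p_1}\lesssim\rho^{-\ve}\Big\|\Big(\sum_\theta|f_\theta|^2\Big)^{1/2}\Big\|_{p_1}.
\]

{\rm(ii)} For $l\ge\rho>0$, let $\mathcal N_{\rho,l}h(w)$ be the supremum of the averages of $|h|$ over those $\rho$-neighbourhoods of segments of length $l$ which contain $w$. Then $\|\mathcal N_{\rho,l}\|_{n\to n}\lesssim(l/\rho)^\ve$.

{\rm(iii)} For $D\ge1$,
\[
\int_{-D}^D\|e^{it\Delta/2}f\|_{p_0}\,dt\lesssim D^{1+\ve}\big(\|f\|_{p_0}+\|\nabla f\|_{p_0}\big).
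\]
\end{lemma}

\begin{proof}
The local smoothing conjecture for the wave equation is proved in every dimension in \cite{O}; see also the account in \cite{W}. Temur \cite{Te} deduces the square function estimate for the cone and for its elliptic sections, which gives (i). Local smoothing implies the Bochner--Riesz conjecture, and hence the restriction and Nikodym conjectures \cite{Ta}. The last of these is (ii). By Rogers \cite{R}, restriction for the paraboloid in $\RR^{n+1}$ gives
$\|e^{it\Delta}f\|_{L^p(\RR^n\times[0,1])}\lesssim\|(1-\Delta)^{s/2}f\|_p$ for $p>p_0$ and $s>n-2(n+1)/p$. Interpolation with $p=2$ and scaling give (iii).
\end{proof}

We work with operators of the form
\[
P=\tfrac12(-\Delta-Q),\qquad Q(x)=Q_0-\om^2|x-x_*|^2,\qquad \om>0,
\]
and write $P_\om$ when $Q=1-\om^2|x|^2$. A dilation conjugates $H/R^2$ to $L_\om=-\Delta+\om^2|x|^2=1+2P_\om$, where $\om=R^{-2}$. The trajectory starting at $z=(x_z,\xi_z)\in\RR^{2n}$ is
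\begin{equation}\label{flow}
x_z(t)=x_*+(x_z-x_*)\cos\om t+\om^{-1}\xi_z\sin\om t,\qquad \xi_z(t)=\dot x_z(t).
\end{equation}
It satisfies $\dot\xi_z=\frac12\nabla Q(x_z(t))$ and preserves the energy $e(z)=\frac12(|\xi_z|^2-Q(x_z))$.

Put $t'=\om^{-1}\tan\om t$. When $x_*=0$, Mehler's formula gives the lens identity
\begin{equation}\label{lens}
|e^{-itP}f(x)|=|\cos\om t|^{-n/2}\,\big|(e^{it'\Delta/2}f)(x/\cos\om t)\big|.
\end{equation}
For $|t|\le D$ we have $dt=\cos^2(\om t)\,dt'$ and $|\cos\om t|\le\min\{1,D/|t'|\}$, and each value of $t'$ is taken $O(1+\om D)$ times. So for $F\ge0$ and $\nu>-2$,
\begin{equation}\label{change}
\int_{-D}^D|\cos\om t|^\nu F(t')\,dt\lesssim(1+\om D)\int_\RR(1+|s|/D)^{-\nu-2}F(s)\,ds.
\end{equation}

Until the end of Section 3, $m$ ranges over a fixed bounded subset of $C_c^\infty([-2,2])$.

\begin{lemma}\label{ker}
For $\La\ge1$, the kernel of $m(\La P_\om)$ is $O_M((1+|x-y|/\La)^{-M})$ for every $M$, uniformly in $\om$.
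\end{lemma}

\begin{proof}
The even function $F(\lambda)=m(\La(\lambda^2-1)/2)e^{2\lambda^2}$ satisfies $|\widehat F(t)|\lesssim\La^{-1}(1+|t|/\La)^{-M-1}$, and
\[
m(\La P_\om)=\frac1{2\pi}\int\widehat F(t)\,e^{-L_\om}\cos(t\sqrt{L_\om})\,e^{-L_\om}\,dt.
\]
The heat kernel of $L_\om$ is dominated by the free one, and the wave propagator has speed at most one \cite{S}. So the operator under the integral has kernel $O(1)$, and this improves to $O(e^{-c|x-y|^2})$ when $|t|\le|x-y|/2$.
\end{proof}

Fix a real $g\in C_c^\infty((-1,1)^n)$ with $\sum_{j\in\mathbb Z^n}g(x-j)^2=(2\pi)^{-n}$. For $r>0$ let
\[
g_z(x)=r^{-n/2}e^{i\xi_z\cdot x}g\big((x-x_z)/r\big).
\]
By Fourier series, $f=\sum_z\langle f,g_z\rangle g_z$ and $\|f\|_2^2=\sum_z|\langle f,g_z\rangle|^2$, where $z$ runs over the lattice $r\mathbb Z^n\times r^{-1}\mathbb Z^n$.

\begin{lemma}\label{pack}
Let $\om r^2\le1$ and $w_t=|\cos\om t|(r+|t'|/r)$, so that $r\lesssim w_t\le r+|t|/r$. For all multi-indices $\beta$ and all $M\in\mathbb N$,
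\begin{align}
\big|(r\partial)^\beta\big(e^{-i\xi_z(t)\cdot x}e^{-itP}g_z(x)\big)\big|&\lesssim w_t^{-n/2}\big(1+|x-x_z(t)|/w_t\big)^{-M},\label{p1}\\
|\langle e^{-itP}g_z,g_{z'}\rangle|&\lesssim\big(1+|x_{z'}-x_z(t)|/w_t+r|\xi_{z'}-\xi_z(t)|\big)^{-M},\label{p2}\\
\|(P-e(z))^Mg_z\|_2&\lesssim\big(|\xi_z|/r+r|\nabla Q(x_z)|+r^{-2}\big)^M.\label{p3}
\end{align}
\end{lemma}

\begin{proof}
We may take $x_*=0$. Since $P$ is quadratic, $e^{-itP}$ intertwines the phase space translations by $z$ and by $(x_z(t),\xi_z(t))$. This reduces \eqref{p1} to $z=0$. The identity
\[
r\partial_je^{-itP}=e^{-itP}\big(\cos(\om t)\,r\partial_j-i\om r^2\sin(\om t)\,x_j/r\big)
\]
reduces it to $\beta=0$, with $g$ replaced by a member of a bounded set of Schwartz functions. That case follows from \eqref{lens} and the corresponding free estimate. Integration by parts then gives \eqref{p2}. For \eqref{p3}, expand $Q$ at $x_z$ and use $\om^2r^2\le r^{-2}$.
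\end{proof}

\section{Proof of Theorem \ref{T1}: sufficiency}

We pass from operators to commutators with the following lemma of Chen, Tian and Ward \cite[Lemma 3.2]{CTW}. Its proof is recalled in Section 5.

\begin{lemma}\label{comm}
Let $1\le p<q<s<\infty$. If the kernel of $T$ is supported in $\{|x-y|\le\rho\}$, then
\[
\|[b,T]\|_{q\to q}\lesssim\|b\|_{\BMO}\,\rho^{n(1/p-1/s)}\|T\|_{p\to s}.
\]
\end{lemma}

Both positive results come from one multiplier estimate.

\begin{theorem}\label{T3}
Let $1\le q\le\infty$ and $\ve>0$. For $\La\ge1$ and $0<\om\le1/\La$,
\[
\|m(\La P_\om)\|_{q\to q}\lesssim\La^{\delta_H(q)+\ve}.
\]
\end{theorem}

We first deduce Theorem~\ref{T2} and the sufficiency in Theorem~\ref{T1}. Dilations preserve the BMO norm, so we may replace $S_R^\delta(H)$ by $(-2P_\om)_+^\delta$. We may assume $\om\le1$, since otherwise this operator vanishes. The spectrum of $P_\om$ lies in $[-1/2,\infty)$ and has gaps $\om$. A dyadic partition of unity therefore gives
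\begin{equation}\label{dyadic}
(-2P_\om)_+^\delta=\sum_{1\le2^j\le1/\om}2^{-j\delta}m(2^jP_\om)+\om^\delta m_\om(P_\om/\om),
\end{equation}
with $m$ and $m_\om$ in a bounded subset of $C_c^\infty([-2,2])$. The last term accounts for the eigenvalue in $(-\om,0)$, if there is one. Theorem~\ref{T2} follows by summation.

Next write $m(\La P_\om)=\sum_{l\ge0}T_l$. Here $T_0$ has the kernel restricted to $|x-y|\le\La^{1+\ve}$, and $T_l$, $l\ge1$, has it restricted to $2^{l-1}<|x-y|/\La^{1+\ve}\le2^l$. By Lemma~\ref{ker},
\begin{equation}\label{tails}
\|T_0\|_{1\to\infty}\lesssim1,\qquad \|T_l\|_{p\to s}\lesssim_M(2^l\La)^{-M}\quad(l\ge1,\ p\le s).
\end{equation}
Let $1/s=(1-\ve)/q$ and $1/p=1/s+\ve$. Interpolation with Theorem~\ref{T3} gives $\|T_0\|_{p\to s}\lesssim\La^{\delta_H(q)+\ve}$. Applying Lemma~\ref{comm} to each $T_l$, we get
\[
\|[b,m(\La P_\om)]\|_{q\to q}\lesssim\La^{\delta_H(q)+C\ve}\|b\|_{\BMO}.
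\]
Together with \eqref{dyadic}, this proves \eqref{main} for $\delta>\delta_H(q)$.

\medskip

Theorem~\ref{T3} reduces to the next two lemmas. In both, $\La\ge1$, $0<\om\le1/\La$, $\ve>0$ and $u=m(\La P_\om)f$.

\begin{lemma}\label{L0}
We have $\|u\|_{p_0}\lesssim\La^\ve\|f\|_{p_0}$.
\end{lemma}

\begin{lemma}\label{L2}
Suppose that $|f|\le\chi_E$, where $E$ lies in a cube of side $\La$. Then
\[
\|u\|_\infty\lesssim\La^{\frac{n-1}2+\ve},\qquad \sup_{\alpha>0}\alpha^{p_2}|\{|u|>\alpha\}|\lesssim\La^{\frac1{2n-3}+\ve}|E|.
\]
\end{lemma}

Indeed, $\delta_H$ is affine in $1/q$ between consecutive points of $q=2,p_0,p_2,\infty$. Its values there are $0$, $0$, $1/((2n-3)p_2)$ and $(n-1)/2$. By real interpolation, the $L^2$ bound and the two lemmas give the estimate of Theorem~\ref{T3} for $q\ge2$ and functions supported in a cube of side $\La$. The exponent $p_2$ itself is reached by interpolating between nearby exponents. By \eqref{tails} we can sum over the cubes at a cost of $\La^{n\ve}$. Duality covers $q<2$.

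\subsection{Proof of Lemma \ref{L0}}
Write $u=m_1(\La P_\om)f_1$, where $m_1(\lambda)=m(\lambda)e^{\lambda/\La}$ and $f_1=e^{-P_\om}f$. By Mehler's formula, the kernel of $e^{-P_\om}$ and its gradient are $O(e^{-c|x-y|^2})$, uniformly for $\om\le1$. Hence $\|f_1\|_{p_0}+\|\nabla f_1\|_{p_0}\lesssim\|f\|_{p_0}$. By \eqref{lens},
\[
\|e^{-itP_\om}f_1\|_{p_0}=|\cos\om t|^{-1/p_0}\|e^{it'\Delta/2}f_1\|_{p_0}.
\]
As $2-1/p_0>1$, \eqref{change} and Lemma~\ref{Euc}(iii) give, for small $\ve$,
\[
\int_{-D}^D\|e^{-itP_\om}f_1\|_{p_0}\,dt\lesssim(1+\om D)D^{1+\ve}\|f\|_{p_0}.
\]
Now use $u=(2\pi\La)^{-1}\int\widehat{m_1}(t/\La)e^{itP_\om}f_1\,dt$ and sum over $D=2^l\La$, $l\ge0$. \qed

\subsection{Proof of Lemma \ref{L2}}
Fix a small $\ve>0$. It is enough to prove the lemma with a loss $\La^{C\sqrt\ve}$, and by Lemma~\ref{ker} we may take $\La$ large. We write $X\lessapprox Y$ for $X\le C_\ve\La^{C\ve}Y$, where the constant in the exponent depends only on $n$. A quantity is \emph{negligible} if it is $O_M(\La^{-M})$ for all $M$. For functions this refers to the norm of $L^2\cap L^\infty$.

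We often write $F(DP)$, with $F\in C_c^\infty$, as an integral of $e^{-itP}$ against a density $O(D^{-1}(1+|t|/D)^{-M})$. The times $|t|>\La^\ve D$ then contribute negligibly.

Levels $\alpha\le1$ are covered by the $L^2$ bound, so let $\alpha>1$. By Lemma~\ref{ker}, the set $\{|u|>1\}$ lies in a ball $B_0$ of radius $\La^2$, and it is empty unless $|E|\gtrsim1$. Thus all the parameters that we count or sum over are of size $\La^{O(1)}$, and we omit negligible terms from inequalities. Put $c_z=\langle u,g_z\rangle$.

\medskip
\noindent\textbf{Step 1. The turning sphere and its exterior.}
Let $k_0=\La^{\sqrt\ve-1/3}$ and suppose that $Q(x)\le k_0^2$. Expand $u(x)=\sum c_zg_z(x)$ with $r=\La^{1/3}$. Only $O(1)$ centres $x_z$ occur. Since $|\nabla Q|=2\om(1-Q)^{1/2}$, they satisfy
\[
Q(x_z)\le2k_0^2,\qquad r|\nabla Q(x_z)|\lesssim r^{-2}(1+|Q(x_z)|^{1/2}).
\]
If $|\xi_z|\ge2k_0$, then $e(z)\gtrsim|\xi_z|^2+|Q(x_z)|\gg1/\La$. So \eqref{p3} gives $|c_z|\lesssim(r|\xi_z|)^{-M}\|f\|_2$, and these terms have negligible sum. There remain $O(\La^{n\sqrt\ve})$ terms. For each of them \eqref{p1} gives $|c_z|\le\|\overline m(\La P_\om)g_z\|_1\lesssim\La^{n/3}$. Hence
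\[
|u(x)|\lesssim\La^{n/6+n\sqrt\ve}\qquad\text{if }Q(x)\le k_0^2.
\]
Since $n(p_2-p_0)/6=1/(2n-3)$, this bound and Lemma~\ref{L0} prove both assertions on $\{Q\le k_0^2\}$.

\medskip
\noindent\textbf{Step 2. Wave packets on a shell.}
It remains to treat the $O(\log\La)$ sets $\Omega=B_0\cap\{k^2\le Q\le4k^2\}$, with $k\in[k_0/2,1/2]$ dyadic. Take $kx$ as the new variable and divide $P$, $Q$ and $\om$ by $k^2$, keeping their names. The estimates to be proved are unchanged. We now have
\[
Q=k^{-2}-\om^2|x|^2,\qquad u=m(DP)f,\qquad D=\La k^2,\qquad \om D\le1,
\]
and $1\le Q\le4$ on $\Omega$. For a small constant $c_0=c_0(n)$, put
\[
N=c_0\min\{D,k/\om\},\qquad\Theta=D/N.
\]
Then $N\ge c_0\La k^3$, and therefore
\begin{equation}\label{par}
N\gtrsim\La^{3\sqrt\ve},\qquad\Theta^3N\lesssim\La,\qquad D^n/N\lesssim\La^{n-1}.
\end{equation}
In particular, for small $\ve$ the factors $\La^{C\ve}$ below are much smaller than $N^{1/100}$. Also $|\nabla Q|\le2c_0/N$ wherever $Q\ge0$. Let $B$ run over the cubes of a grid of side $N$ that meet $\Omega$. Then $1/2\le Q\le5$ on each $5B$.

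We use packets of a width $r$ which will be chosen later, subject to
\begin{equation}\label{r}
N^{1/3}\le r\le N^{2/5},\qquad\text{that is,}\qquad\tau^2\le r^{-1}\le\tau,\quad\text{where }\tau=r^2/N.
\end{equation}
Let $\cZ$ be the set of lattice points with $x_z\in\bigcup5B$ and $|e(z)|\le\La^\ve/r$. By \eqref{p3}, the remaining coefficients $c_z$ with $x_z\in\bigcup5B$ have negligible sum. For $z\in\cZ$ and $|t|,|t_1|\le N$,
\[
|\xi_z(t)|\sim1,\qquad|\dot\xi_z(t)|\le c_0/N,\qquad|x_z(t)-x_z(t_1)|\sim|t-t_1|.
\]
For $|t|\lessapprox r^2$, the flow \eqref{flow} has Lipschitz constant $\lessapprox1$ in the norm $|x|/r+r|\xi|$. In this norm the trajectories just considered have speed $O(1/r)$. So for every $(x,\xi)$,
\begin{equation}\label{count}
\#\big\{z\in\cZ:\ |x_z(t)-x|\lessapprox r,\ |\xi_z(t)-\xi|\lessapprox r^{-1}\text{ for some }|t|\lessapprox r^2\big\}\lessapprox r.
\end{equation}

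Fix a real $\psi\in C_c^\infty(\RR)$ equal to $1$ on $[-2,2]$, and let
\[
\phi_z=\psi(r^2P)g_z,\qquad T_z=\bigcup_{|t|\le\La^\ve r^2}B\big(x_z(t),\La^{2\ve}r\big).
\]
By \eqref{p1}, for $z\in\cZ$ we have, up to a negligible function,
\begin{equation}\label{size}
|\phi_z|\lessapprox r^{-n/2-1}\chi_{T_z}.
\end{equation}
For $Z\subset\cZ$ set
\[
u_Z=\sum_{z\in Z}c_z\phi_z,\qquad\mu(Z)=\sum_{z\in Z}|c_z|^2.
\]
Then $u-u_\cZ$ is negligible on $\Omega$. To see this, note that $v=u-\sum_{\cZ}c_zg_z$ is negligible on $\bigcup4B$ and that
\[
u-u_\cZ=\psi(r^2P)v=\sum_z\langle v,\phi_z\rangle g_z.
\]
Among the $g_z$ whose support meets $\Omega$, those with $z\in\cZ$ are handled by \eqref{size}, and the others by \eqref{p3}.

The next lemma is the main estimate. We postpone its proof to Section 3.3.

\begin{lemma}\label{key}
Assume \eqref{r}. Let $K=\tau r=r^3/N$ and $\Gamma=K\Theta^n\tau^{1-n}$. For every $Z\subset\cZ$, up to a negligible term,
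\[
\|u_Z\|_{p_1}^{p_1}\lessapprox\min\Big\{\Gamma^{\frac1{n-1}}\mu(Z),\ \Gamma^{\frac1{n(n-1)}}\|u\|_{p_0}^{p_0}\Big\}.
\]
\end{lemma}

\noindent\textbf{Step 3. Bounds for the mass.}
Let $U_t(Z)=\bigcup_{z\in Z}B(x_z(t),\La^\ve w_t)$. For $z\in Z$, the function $e^{-itP}g_z$ is negligible outside $U_t(Z)$. For fixed $t$ these functions satisfy Bessel's inequality. Since $|f|\le1$, the Cauchy--Schwarz inequality in $t$ gives
\begin{equation}\label{bessel}
\mu(Z)\lesssim\frac1D\int_{|t|\le\La^\ve D}\sum_{z\in Z}|\langle f,e^{-itP}g_z\rangle|^2\,dt\lesssim\frac1D\int_{|t|\le\La^\ve D}|U_t(Z)|\,dt.
\end{equation}
Put $\cE_B=\int_{3B}|u|^2$. We claim that
\begin{equation}\label{mass}
\cE_B\lessapprox D^n,\qquad\sum_B\cE_B\lessapprox\Theta^{-1}|E|.
\end{equation}
For the first bound, apply \eqref{bessel} to $Z=\{z\in\cZ:x_z\in4B\}$. By \eqref{flow}, $U_t(Z)$ has diameter $\lessapprox D$.

For the second, note that $\sum_B\cE_B\lesssim\mu(\cZ)\lesssim|E|$. So we may assume that $\Theta$ is large. Then $N=c_0k/\om$ and $k$ is small, so $\om|x_z|\sim1/k$ on $\cZ$. The matrix $(\langle e^{-itP}g_z,g_{z'}\rangle)_{z,z'\in\cZ}$ has norm at most $1$. Since $\xi_z(t)=\xi_z\cos\om t-\om x_z\sin\om t$, it is negligible by \eqref{p2} unless $|\sin\om t|\lesssim k$. These times form a subset of $\{|t|\le\La^\ve D\}$ of measure $\lessapprox N$. Thus the Gram matrix $(\langle|m|^2(DP)g_z,g_{z'}\rangle)$ of the vectors $\overline m(DP)g_z$ has norm $\lessapprox N/D$. It follows that $\mu(\cZ)\lessapprox\Theta^{-1}\|f\|_2^2$, which proves \eqref{mass}.

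\medskip
\noindent\textbf{Step 4. Packets on a common trajectory.}
Fix $B$. For $z\in\cZ$ with $x_z\in2B$, let $\tilde\phi_z=\psi(\La^{-2\ve}NP)g_z$. This function is negligible outside $3B$, so up to a negligible term
\begin{equation}\label{cz}
c_z=\langle u\chi_{3B},\tilde\phi_z\rangle.
\end{equation}
By \eqref{p2}, $\langle e^{-itP}g_z,g_z\rangle$ is negligible for $\La^\ve r\le|t|\le N$. Hence $\|\tilde\phi_z\|_2^2\lessapprox r/N$, and so $|\langle\tilde\phi_z,\tilde\phi_{z'}\rangle|\lessapprox r/N$.

Call $z$ and $z'$ \emph{partners} if there is a time $|t|\le\La^{-\ve}N$ such that
\begin{equation}\label{partner}
|x_z(t)-x_{z'}|\le\La^\ve(r+|t|/r),\qquad|\xi_z(t)-\xi_{z'}|\le\La^\ve/r,
\end{equation}
and the same condition holds with $z$ and $z'$ exchanged. By \eqref{p2}, $\langle\tilde\phi_z,\tilde\phi_{z'}\rangle$ is negligible for all other pairs. For a set $Z$ of points with $x_z\in2B$, Schur's test now gives
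\begin{equation}\label{schur}
\mu(Z)\lessapprox\frac{dr}N\,\cE_B\qquad\text{if each $z\in Z$ has at most $d$ partners in $Z$.}
\end{equation}

As a first application, let $x\in\Omega\cap B$ and $Z=\{z\in\cZ:g_z(x)\ne0\}$. Then $\#Z\lessapprox r^{n-1}$. Each point has $\lessapprox1$ partners in $Z$, because \eqref{partner} forces $|t|\lessapprox r$. Therefore
\begin{equation}\label{sup}
|u(x)|^2\lesssim r^{-n}\,\#Z\,\mu(Z)\lessapprox D^n/N.
\end{equation}
By \eqref{par}, this proves the $L^\infty$ estimate of the lemma.

Call two partners \emph{far} if $|x_z-x_{z'}|\ge\La^{2\ve}r^2$. By \eqref{count}, there is $d_0\lessapprox r$ such that each $z$ has at most $d_0$ partners that are not far. We claim that for all $x,x'$,
\begin{equation}\label{far}
\#\{(z,z')\text{ far partners}:\ x\in T_z,\ x'\in T_{z'}\}\lessapprox r^2.
\end{equation}
Consider such a pair, with $t$ as in \eqref{partner}. Then $|x-x'|\sim|t|\gtrsim\La^{2\ve}r^2$. The trajectory of $z$ passes at distance $\lessapprox r$ from $x$ at a time $|t_1|\le\La^\ve r^2$. It passes at distance $\lessapprox|x-x'|/r$ from $x'$ at a time $t+O(\La^\ve r^2)$.

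For $|\xi|^2=Q(x)$, let $\exp_x(s\xi)$ be the position at time $s$ of the trajectory from $(x,\xi)$:
\[
\exp_x(s\xi)=x+\frac{\sin\om s}{\om}\,\xi+\frac{1-\cos\om s}{2\om^2}\nabla Q(x).
\]
Its differential at $w$ is $I+O(|w|/N)$, so it is bi-Lipschitz for $|w|\lesssim\La^{-\ve}N$. Rescale $\xi_z(t_1)$ to a vector $\xi$ of length $Q(x)^{1/2}$. This changes it by $\lessapprox1/r$. Hence $|\exp_x(s\xi)-x'|\lessapprox|x-x'|/r$ for some $|s|\sim|x-x'|$. So $x$ and $x'$ determine $\xi_z(t_1)$ up to sign and an error $\lessapprox1/r$. By \eqref{count} there are $\lessapprox r$ choices of $z$. The same holds for $z'$ by symmetry, and \eqref{far} follows.

\medskip
\noindent\textbf{Step 5. The level sets.}
Let $X=\{x\in\Omega:|u(x)|>\alpha\}$ be nonempty, and define $\ell$ by
\[
\alpha^2=D^nN^{-1}\ell^{1-n}=\Theta^n(N/\ell)^{n-1}.
\]
By \eqref{sup}, $\ell\gtrapprox1$. We shall prove
\begin{equation}\label{level}
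\alpha^{p_1}|X|\lessapprox\big(\Theta\ell^{1/2}\big)^{\frac1{n-1}}|E|.
\end{equation}
This finishes the proof. Indeed $p_2-p_1=2/((n-1)(2n-3))$, so \eqref{level} and \eqref{par} give
\[
\alpha^{p_2}|X|\lessapprox(\Theta^3N)^{\frac1{2n-3}}\,\ell^{\frac1{2n-2}-\frac1{2n-3}}|E|\lessapprox\La^{\frac1{2n-3}}|E|.
\]
Let $C_1=C_1(n)$ be a large constant, to be fixed in Case 2.

\smallskip
\noindent\textbf{Case 1.} $\La^{C_1\ve}\ell>N^{2/5}$.

Take $r=N^{2/5}$. Then $K=\tau^{-1}=N^{1/5}$ and $\Gamma=(\Theta N^{1/5})^n$. The second bound of Lemma~\ref{key} and Lemma~\ref{L0} give
\[
\alpha^{p_1}|X|\lesssim\|u_\cZ\|_{p_1}^{p_1}\lessapprox(\Theta N^{1/5})^{\frac1{n-1}}|E|.
\]
Since $N^{1/5}\lessapprox\ell^{1/2}$, we obtain \eqref{level}.

\smallskip
\noindent\textbf{Case 2.} $\La^{C_1\ve}\ell\le N^{2/5}$.

Take $r=\max\{N^{1/3},\La^{C_1\ve}\ell\}$. Either $K=1$, or $K\le r^{1/2}\lessapprox\ell^{1/2}$. So $K\lessapprox\ell^{1/2}$ in both events. Fix $B$, and let $X_B=X\cap B$ have positive measure. For $\nu=2^{-j}|X_B|$, $0\le j\le C\log\La$, put
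\[
Z_\nu=\{z\in\cZ:\nu/2<|T_z\cap X_B|\le\nu\}.
\]
These points have $x_z\in2B$. If $C$ is large, the other points of $\cZ$ contribute at most $|X_B|/4$ to $\int_{X_B}|u_\cZ|$.

Let $Z_\nu'$ consist of the points of $Z_\nu$ with at most $2d_0$ partners in $Z_\nu$, and let $Z''_\nu=Z_\nu\setminus Z'_\nu$. Integrating \eqref{far} over $X_B\times X_B$ shows that $Z_\nu$ contains $\lessapprox r^2|X_B|^2/\nu^2$ far pairs. For a point of $Z''_\nu$, at least half of its partners in $Z_\nu$ are far. So the same bound holds for the number of all pairs of partners in $Z''_\nu$. By \eqref{cz} and \eqref{mass},
\[
\sum_{z\in Z''_\nu}|c_z|\le\cE_B^{1/2}\Big(\sum_{z,z'\in Z''_\nu}|\langle\tilde\phi_z,\tilde\phi_{z'}\rangle|\Big)^{1/2}\lessapprox\Big(\frac{D^nr^3}N\Big)^{1/2}\frac{|X_B|}\nu.
\]
With \eqref{size} this yields
\[
\sum_\nu\int_{X_B}|u_{Z''_\nu}|\lessapprox\big(D^nN^{-1}r^{1-n}\big)^{1/2}|X_B|=(\ell/r)^{\frac{n-1}2}\alpha|X_B|.
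\]
The implicit power of $\La^\ve$ here does not depend on $C_1$. We fix $C_1$ so large that the left side is at most $\alpha|X_B|/4$.

For $Z=\bigcup_\nu Z'_\nu$ we now have $\alpha|X_B|\lesssim\int_{X_B}|u_Z|$, and $\mu(Z)\lessapprox\tau\cE_B$ by \eqref{schur}. H\"older's inequality and the first bound of Lemma~\ref{key} give
\[
\alpha^{p_1}|X_B|\lessapprox\Gamma^{\frac1{n-1}}\tau\cE_B=(K\Theta^n)^{\frac1{n-1}}\cE_B.
\]
Summing over $B$ with \eqref{mass}, we get $\alpha^{p_1}|X|\lessapprox(K\Theta)^{1/(n-1)}|E|$. This proves \eqref{level}. \qed

\subsection{Proof of Lemma \ref{key}}
Split $Z$ according to the cube $B'$, in a grid of side $r^2$, that contains $x_z$. The corresponding pieces of $u_Z$ have overlap $\lessapprox1$ by \eqref{size}. So it suffices to treat one cube, with $\|u\|_{L^{p_0}(2B')}$ in place of $\|u\|_{p_0}$. After a translation, and a dilation by a factor comparable to $1$, we have
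\[
Q(x)=1-2a\cdot x-\om^2|x|^2,\qquad|a|\lesssim1/N,\qquad\om\lesssim1/D\lesssim1/N,
\]
and $|x_z|\lesssim r^2$ for $z\in Z$. The trajectories solve $\ddot x=-a-\om^2x$. Following the scheme of Fefferman and C\'ordoba \cite{C}, we first prove
\begin{equation}\label{square}
\|u_Z\|_{p_1}^2\lessapprox\|\mathcal G\|_{n/(n-1)},\qquad\text{where }\ \mathcal G=r^{-n-1}\sum_{z\in Z}|c_z|^2\chi_{T_z},
\end{equation}
and then estimate $\mathcal G$ by maximal functions. The changes of variables below are made on $\{|x|\le\La^{3\ve}r^2\}$, where their differentials are close to the identity.

\medskip
\noindent\textbf{Step 1. The phases of the packets.}
Let $y=\Psi(x)=x+\frac12|x|^2a-(a\cdot x)x$. Then $\Psi'=(1-a\cdot x)I+ax^T-xa^T$, so the matrix $G=Q^{-1}\Psi'\Psi'^T$ equals $I+O(|x|^2/N^2)$. In the variable $y$,
\[
-2Q^{-1}P=\sum_{i,j}G_{ij}\partial_i\partial_j+(n-2)Q^{-1}a\cdot\nabla+1,\qquad|\partial^\beta(G-I)|\lessapprox\tau^2r^{-2|\beta|}\lesssim r^{-1-2|\beta|}.
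\]
For $\theta\in\mathbb S^{n-1}$ define
\[
\sigma_\theta(y)=\frac12\int_{-y\cdot\theta}^0\big(1-G(y+s\theta)\theta\cdot\theta\big)\,ds,\qquad\Phi_\theta(y)=y\cdot\theta+\sigma_\theta(y).
\]
Then
\begin{equation}\label{sigma}
|\partial^\beta\sigma_\theta|\lessapprox r^{1-2|\beta|},\qquad|\partial^\beta(\sigma_\theta-\sigma_{\theta'})|\lessapprox|\theta-\theta'|\,r^{1-2|\beta|}.
\end{equation}
Also $2\theta\cdot\nabla\sigma_\theta=1-G\theta\cdot\theta$, so $|G\nabla\Phi_\theta\cdot\nabla\Phi_\theta-1|\lessapprox r^{-2}$. Expanding the derivatives, we find
\begin{equation}\label{transport}
-2Q^{-1}e^{-i\Phi_\theta}\,r^2P\big(e^{i\Phi_\theta}A\big)=2ir^2\theta\cdot\nabla A+\sum_{|\beta|\le2}d_\beta\,(r\partial)^\beta A,
\end{equation}
where $|\partial^{\beta'}d_\beta|\lessapprox r^{-2|\beta'|}$ for all $\beta'$.

Fix a maximal $r^{-1}$-separated subset of the sphere. For $z\in Z$, the bound $|e(z)|\lessapprox1/r$ allows us to choose $\theta=\theta_z$ in it with $|\xi_z-\Psi'(x_z)^T\theta|\lessapprox1/r$. For $|t|\lessapprox r^2$ we have $|\xi_z(t)-\theta|\lessapprox\tau$. Writing $\xi=\xi_z(t)$, we compute
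\[
\frac d{dt}\Psi'(x_z(t))^T\theta=-(a\cdot\xi)\theta+(a\cdot\theta)\xi-(\xi\cdot\theta)a.
\]
This differs from $\dot\xi=-a-\om^2x_z(t)$ by $\lessapprox\tau/N$. Since $r^2\tau/N=\tau^2\lesssim1/r$, it follows that
\begin{equation}\label{freq}
|\xi_z(t)-\Psi'(x_z(t))^T\theta_z|\lessapprox1/r\qquad(|t|\lessapprox r^2).
\end{equation}

Let $A^{(j)}=e^{-i\Phi_\theta}\,((r^2P)^j\phi_z)\circ\Psi^{-1}$. By \eqref{sigma} and \eqref{freq}, the function $\xi_z(t)\cdot x-\Phi_\theta(\Psi(x))$ has derivatives of order $|\beta|\ge1$ of size $\lessapprox r^{-|\beta|}$ on $B(x_z(t),\La^{2\ve}r)$. Write $(r^2P)^j\psi(r^2P)$ as a time integral and use \eqref{p1}. This gives the case $l=0$ of
\begin{equation}\label{amp}
\big|(r^2\theta\cdot\nabla)^l(r\partial)^\beta A^{(j)}\big|\le C_{j,l,\beta}\,\La^{C\ve(1+l+|\beta|)}.
\end{equation}
For $A=A^{(j)}$ the left side of \eqref{transport} is $-2Q^{-1}A^{(j+1)}$. So \eqref{amp} follows for all $l$ by induction.

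Let $\zeta$ be a smooth cutoff adapted to $\{|y|\le\La^{2\ve}r^2\}$ and equal to $1$ on all the sets $\Psi(T_z)$. Put $A_z=\zeta A^{(0)}$ and $A_\theta=\sum_{\theta_z=\theta}c_zA_z$. Up to a negligible function, $u_Z$ is given in the variable $y$ by $\sum_\theta e^{i\Phi_\theta}A_\theta$. By \eqref{freq} and \eqref{count}, each point lies in $\lessapprox r$ tubes $T_z$ with a given value of $\theta_z$. Hence \eqref{size} and the Cauchy--Schwarz inequality give
\begin{equation}\label{AG}
\sum_\theta|A_\theta|^2\lessapprox\mathcal G\circ\Psi^{-1}.
\end{equation}

\medskip
\noindent\textbf{Step 2. Proof of \eqref{square}.}
The corrections $\sigma_\theta$ can be as large as $r$, so they cannot be ignored. We remove them one scale at a time. The iteration resembles that of Pramanik and Seeger \cite{PS}.

Let $\rho=\La^{C_2\ve}/r$, with $C_2=C_2(n)$ large. By \eqref{amp}, $A_\theta$ is, up to a negligible function, Fourier supported in $\{|\eta|\le\rho,\ |\eta\cdot\theta|\le\rho^2\}$. Put $\rho_j=\rho^{1-2^{-j}}$, so that $\rho_0=1$ and $\rho_{j+1}^2=\rho\rho_j$. Choose nested partitions $\mathcal I_j$ of the sphere into caps of size about $\rho_j$, and a point $\theta_I$ in each cap $I$. Set
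\[
v_I=\sum_{\theta\in I}e^{i\Phi_\theta}A_\theta,\qquad\mathcal S_j=\Big\|\Big(\sum_{I\in\mathcal I_j}|v_I|^2\Big)^{1/2}\Big\|_{p_1}.
\]

Let $\theta\in I\in\mathcal I_j$. By \eqref{sigma}, the derivatives of order $|\beta|$ of $e^{i(\sigma_\theta-\sigma_{\theta_I})}$ are $O((\La^{C\ve}\rho_j/r)^{|\beta|})$ on the double of the support of $\zeta$. Multiplication by this function therefore enlarges the essential Fourier support of $A_\theta$ by at most $\rho\rho_j=\rho_{j+1}^2$. Consequently, if $I'\in\mathcal I_{j+1}$ and $I'\subset I$, then $e^{-i\sigma_{\theta_I}}v_{I'}$ is, up to a negligible function, Fourier supported in
\[
\big\{|\eta-\theta_{I'}|\lesssim\rho_{j+1},\quad||\eta|-1|\lesssim\rho_{j+1}^2\big\}.
\]
Apply Lemma~\ref{Euc}(i) to $\sum_I\pm\, e^{-i\sigma_{\theta_I}}\sum_{I'\subset I}v_{I'}$ and average over the signs. The factors $e^{-i\sigma_{\theta_I}}$ are unimodular, so Khintchine's inequality gives $\mathcal S_j\lesssim\La^{\ve'}\mathcal S_{j+1}$ for every $\ve'>0$.

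Choose $J$ with $2^{-J}\le\ve$ and take $\ve'=\ve/J$. Then $\|u_Z\|_{p_1}\lesssim\mathcal S_0\lessapprox\mathcal S_J$. Since $\rho_J\lessapprox1/r$, each cap of $\mathcal I_J$ contains $\lessapprox1$ points $\theta$. Now \eqref{square} follows from \eqref{AG}.

\medskip
\noindent\textbf{Step 3. The estimate for $\mathcal G$.}
Let $h\ge0$ be supported in $\bigcup_ZT_z$, with $\|h\|_n=1$. Put
\[
Z(\lambda)=\Big\{z\in Z:r^{-n-1}\int_{T_z}h>\lambda\Big\},\qquad\text{so that}\qquad\int\mathcal Gh=\int_0^\infty\mu(Z(\lambda))\,d\lambda.
\]
The set $Z(\lambda)$ is empty unless $\lambda\lessapprox1$. We shall show that
\begin{equation}\label{two}
\mu(Z(\lambda))\lessapprox\|u\|_{L^{p_0}(2B')}^2\,\lambda^{-\frac n{n+1}},\qquad\mu(Z(\lambda))\lessapprox\Gamma\lambda^{-n}.
\end{equation}
Integrating the minimum of the second bound and $\mu(Z)$ gives
$\|\mathcal G\|_{n/(n-1)}\lessapprox\Gamma^{1/n}\mu(Z)^{1-1/n}$. Integrating the minimum of the two bounds in \eqref{two} gives
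\[
\|\mathcal G\|_{n/(n-1)}\lessapprox\Gamma^{1/n^2}\|u\|_{L^{p_0}(2B')}^{2(1-1/n^2)}.
\]
By \eqref{square}, the $n/(n-1)$-th powers of these inequalities are the two assertions of the lemma.

To prove \eqref{two} we use a second map, $\Psi_0(x)=x+\frac12|x|^2a$, which moves points only in the direction of $a$. Let $y_z=\Psi_0(x_z)$ and $\eta_z=\xi_z+(x_z\cdot\xi_z)a$. Then $||\eta_z|-1|\lessapprox\tau$. Along the trajectory $x=x_z(t)$, for $|t|\lessapprox r^2$,
\[
\Big|\frac{d^2}{dt^2}\Psi_0(x)\Big|=\big|-\om^2x+(|\dot x|^2-1+x\cdot\ddot x)a\big|\lessapprox\frac\tau N.
\]
Since $r^4\tau/N=r^2\tau^2\lesssim r$, the set $\Psi_0(T_z)$ lies at distance $\lessapprox r$ from the segment $\{y_z+t\eta_z:|t|\lessapprox r^2\}$.

Put $h_0=h\circ\Psi_0^{-1}$ and $Y=\bigcup_{z\in Z(\lambda)}\supp g_z\subset2B'$. On $\Psi_0(Y)$, a Nikodym maximal function of $h_0$ with width $\La^{C\ve}r$ and length $\La^{C\ve}r^2$ is $\gtrapprox\lambda$. So $|Y|\lessapprox\lambda^{-n}$ by Lemma~\ref{Euc}(ii). Since $\mu(Z(\lambda))\le\int_Y|u|^2$, H\"older's inequality gives the first bound in \eqref{two}.

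For the second bound, let $R_s=\La^\ve(r+|s|/r)$ and
\[
V_s=\bigcup_{z\in Z(\lambda)}B(x_z+s\xi_z,R_s),\qquad W_s=\bigcup_{z\in Z(\lambda)}B(y_z+s\eta_z,2R_s).
\]
By \eqref{flow}, $U_t(Z(\lambda))$ is a translate of $(\cos\om t)V_{t'}$. So \eqref{bessel} and \eqref{change} give
\begin{equation}\label{V}
\mu(Z(\lambda))\lessapprox\frac1D\int_\RR(1+|s|/D)^{-n-2}|V_s|\,ds.
\end{equation}
The centres $x_z+s\xi_z$ and $y_z+s\eta_z$ differ by a multiple of the fixed vector $a$. This multiple has length $\lesssim\tau(r^2+|s|)\lesssim KR_s$. Thus $V_s$ is covered by $O(K)$ translates of $W_s$, and $|V_s|\lesssim K|W_s|$.

Let $D'\ge D$, $|s|\le D'$ and $w\in B(y_z+s\eta_z,2R_s)$. There is a segment of length $\La^{C\ve}D'$ whose $\La^{C\ve}r$-neighbourhood contains both $w$ and $\Psi_0(T_z)$. For $|s|\le r^2$ this is clear. For $|s|>r^2$ take the line through $y_z$ and $w$, noting that $|(w-y_z)/s-\eta_z|\lessapprox1/r$. The corresponding maximal function of $h_0$ is therefore $\gtrapprox\lambda r^2/D'$ at $w$. By Lemma~\ref{Euc}(ii),
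\[
\Big|\bigcup_{|s|\le D'}W_s\Big|\lessapprox(D'/D)^{1/2}\Big(\frac{D'}{\lambda r^2}\Big)^n.
\]
Moreover $||w|-|s||\lessapprox r^2+\tau D'\lesssim\tau D'$. So a given $w$ lies in $W_s$ only for a set of $s\in[-D',D']$ of measure $\lessapprox\tau D'$. Hence
\[
\int_{-D'}^{D'}|V_s|\,ds\lessapprox K\tau D'\,(D'/D)^{1/2}\Big(\frac{D'}{\lambda r^2}\Big)^n.
\]
Inserting this in \eqref{V} with $D'=2^jD$, $j\ge0$, we obtain
\[
\mu(Z(\lambda))\lessapprox K\tau(D/r^2)^n\lambda^{-n}\sum_{j\ge0}2^{-j/2}\lesssim\Gamma\lambda^{-n}.
\]
This proves \eqref{two} and Lemma~\ref{key}, and so completes the proof of Theorem~\ref{T3}. \qed

\section{Proof of Theorem \ref{T1}: necessity}

Assume \eqref{main}. By duality we may take $q\le2$, and we write $\kappa=1/q-1/2$.

The first two conditions come from transplantation, as in \cite{KST}. As $\om\to0$, $L_\om\to-\Delta$ in the strong resolvent sense. Since $-\Delta$ has no eigenvalues, $(1-L_\om)_+^\delta\to S_1^\delta$ strongly on $L^2$, also when $\delta=0$. By Fatou's lemma and dilation,
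\begin{equation}\label{eucl}
\sup_{R>0}\|[b,S_R^\delta]\|_{q\to q}\lesssim\|b\|_{\BMO}\qquad(b\in L^\infty).
\end{equation}

\subsection{The condition $\delta>n\kappa-1/2$}
Take a radial $f\in C_c^\infty$ with $\widehat f\ne0$ on the unit sphere, and $b\in C_c^\infty$ equal to $1$ on $\supp f$. For large $|x|$ we have $[b,S_1^\delta]f=-S_1^\delta f$. By the classical Bessel asymptotics, this function has leading term $c|x|^{-(n+1)/2-\delta}\cos(|x|+c')$ with $c\ne0$. It belongs to $L^q$ only if $\delta>n\kappa-1/2$.

\subsection{The condition $\delta>0$}
Suppose that $\delta=0$. As $R\to\infty$, the operators $e^{-iRx_1}S_R^0e^{iRx_1}$ converge strongly to the Fourier projection $\Pi_-$ onto $\{\xi_1<0\}$. So \eqref{eucl} holds for $\Pi_-$.

Let $d(x)$ be the distance from $x=(x_1,x')$ to the segment $[0,1]\times\{0\}$. Since $n\ge2$, $d^{-1/2}$ is an $A_1$ weight, and so $\log d\in\BMO$. Thus $b=\min\{M,\log_+(1/d)\}$ has BMO norm $O(1)$, uniformly in $M$. Let $f$ be the characteristic function of $[2,3]\times\{|x'|<e^{-M}\}$. Then $bf=0$, and $|[b,\Pi_-]f|=M|\Pi_-f|\gtrsim M$ on $[0,1]\times\{|x'|<e^{-M}\}$. Letting $M\to\infty$ gives a contradiction.

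\subsection{The condition $\delta>\gamma(q)$}
The exponent $\gamma(q)$ is the one found by Lee and Ryu \cite{LR}. The commutator adds a logarithm, which excludes the endpoint.

Fix a nonzero $h\in C_c^\infty((1/2,1))$ and put $F(\lambda)=\int h(t)e^{-it\lambda}\,dt$. The Fourier transform of $s_+^\delta$ is smooth and nonzero away from the origin. So $F(\lambda)=\int(s-\lambda)_+^\delta F_1(s)\,ds$ for a Schwartz function $F_1$. For $|e|\le1$, let
\[
T_e=F(\La(P_\om-e))=\La^\delta\int\big(e+s/\La-P_\om\big)_+^\delta F_1(s)\,ds.
\]
Each operator under the integral is either zero or $O((1+|s|)^\delta)$ times a dilated copy of some $S_R^\delta(H)$. Hence \eqref{main} implies
\begin{equation}\label{upper}
\|[b,T_e]\|_{q\to q}\lesssim\La^\delta\|b\|_{\BMO}.
\end{equation}

Take $\om=1/\La$, $r=\La^{1/3}$, $x_z=(\La,0,\dots,0)$ and $\xi_z=0$. Then $e(z)=0$, $\|g_z\|_2\sim1$ and $\|g_z\|_q\sim\La^{n\kappa/3}$. By \eqref{p3}, $\|P_\om g_z\|_2\lesssim\La^{-2/3}$. So half of the spectral measure of $g_z$ lies in $\{|\lambda|\le C\La^{-2/3}\}$. Averaging over $|e|\le2C\La^{-2/3}$, we find an $e$ for which $v=T_eg_z$ satisfies $\|v\|_2^2\gtrsim\La^{-1/3}$.

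The operator $T_e$ involves only times $\La/2\le t\le\La$. For these, $w_t\sim\La^{2/3}$, $|\xi_z(t)|\sim1$ and $|x_z(t)-x_z|\sim\La$. By \eqref{p1}, $\|v\|_\infty\lesssim\La^{-(n+1)/3}$, and $v$ is $O(\La^{-M})$ for every $M$ on the ball $B_1=B(x_z,\sqrt n\,\La^{5/6})$. Since $q\le2$,
\[
\|v\|_{L^q(\RR^n\setminus B_1)}\gtrsim\|v\|_2^{2/q}\,\La^{\frac{n+1}3(\frac2q-1)}\gtrsim\La^{\frac{2n+1}3\kappa-\frac16}\sim\La^{\gamma(q)}\|g_z\|_q.
\]
Now let
\[
b(x)=\min\Big\{\log_+\frac{|x-x_z|}{\sqrt n\,r},\ \frac12\log\La\Big\}.
\]
Its BMO norm is $O(1)$. It vanishes on $\supp g_z$ and equals $\frac12\log\La$ outside $B_1$. So $[b,T_e]g_z=bv$, and \eqref{upper} gives $\La^{\gamma(q)}\log\La\lesssim\La^\delta$ for all large $\La$. Therefore $\delta>\gamma(q)$. Theorem~\ref{T1} is proved. \qed

\section{Extensions}

The same order of summability suffices for iterated commutators.

\begin{theorem}
Let $n\ge2$, $1<q<\infty$ and $\delta>\delta_H(q)$. For every $l\ge1$ and $b_1,\dots,b_l\in\BMO(\RR^n)$,
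\[
\sup_{R>0}\big\|[b_1,[b_2,\dots,[b_l,S_R^\delta(H)]\dots]]\big\|_{q\to q}\le C\prod_{i=1}^l\|b_i\|_{\BMO}.
\]
\end{theorem}

\begin{proof}
It suffices to extend Lemma~\ref{comm}, since the deduction from Theorem~\ref{T3} is then unchanged. Tile $\RR^n$ by cubes $B$ of side $\rho$. For $I\subset\{1,\dots,l\}$ let $b_I=\prod_{i\in I}(b_i-(b_i)_B)$, where $(b_i)_B$ is the mean of $b_i$ over $B$. On $B$, the iterated commutator of $T$ applied to $f$ is a signed sum of the terms $b_I\,T(b_{I^c}f\chi_{3B})$. By the inequalities of H\"older and John--Nirenberg, each term has $L^q(B)$ norm at most a constant times
\[
\rho^{n(\frac1q-\frac1s)}\,\|T\|_{p\to s}\,\rho^{n(\frac1p-\frac1q)}\,\|f\|_{L^q(3B)}\prod_i\|b_i\|_{\BMO}.
\]
Summing the $q$-th powers over $B$ completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{B} J. Bourgain, Besicovitch type maximal operators and applications to Fourier analysis, \emph{Geom. Funct. Anal.} 1 (1991).

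\bibitem{CL} P. Chen and X. Lin, A weighted $L^2$ estimate of commutators of Bochner--Riesz operators for Hermite operator, arXiv:2303.05211.

\bibitem{CLY} P. Chen, X. Lin and L. Yan, The commutators of Bochner--Riesz operators for Hermite operator, arXiv:2207.11631.

\bibitem{CTW} P. Chen, X. Tian and L. A. Ward, The commutators of Bochner--Riesz operators for elliptic operators, \emph{Tohoku Math. J.} 73 (2021).

\bibitem{C} A. C\'ordoba, A note on Bochner--Riesz operators, \emph{Duke Math. J.} 46 (1979).

\bibitem{HL} G. Hu and S. Lu, The commutator of the Bochner--Riesz operator, \emph{Tohoku Math. J.} 48 (1996).

\bibitem{K} G. E. Karadzhov, Riesz summability of multiple Hermite series in $L^p$ spaces, \emph{Math. Z.} 219 (1995).

\bibitem{KST} C. E. Kenig, R. J. Stanton and P. A. Tomas, Divergence of eigenfunction expansions, \emph{J. Funct. Anal.} 46 (1982).

\bibitem{KT} H. Koch and D. Tataru, $L^p$ eigenfunction bounds for the Hermite operator, \emph{Duke Math. J.} 128 (2005).

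\bibitem{LR} S. Lee and J. Ryu, Bochner--Riesz means for the Hermite and special Hermite expansions, \emph{Adv. Math.} 400 (2022); arXiv:2104.09826.

\bibitem{LX} S. Lu and X. Xia, A note on commutators of Bochner--Riesz operator, \emph{Front. Math. China} 2 (2007).

\bibitem{O} OpenAI, manuscript proving the local smoothing conjecture for the Euclidean wave equation in every dimension, 2026; cited here as reported in \cite{W}, where it is reference [10].

\bibitem{PS} M. Pramanik and A. Seeger, $L^p$ regularity of averages over curves and bounds for associated maximal operators, \emph{Amer. J. Math.} 129 (2007).

\bibitem{R} K. M. Rogers, A local smoothing estimate for the Schr\"odinger equation, \emph{Adv. Math.} 219 (2008).

\bibitem{S} A. Sikora, Riesz transform, Gaussian bounds and the method of wave equation, \emph{Math. Z.} 247 (2004).

\bibitem{Ta} T. Tao, The Bochner--Riesz conjecture implies the restriction conjecture, \emph{Duke Math. J.} 96 (1999).

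\bibitem{Te} F. Temur, The square function estimates for cones in arbitrary dimensions and elliptic quadrics, arXiv:2611.07085.

\bibitem{Th} S. Thangavelu, Summability of Hermite expansions II, \emph{Trans. Amer. Math. Soc.} 314 (1989).

\bibitem{W} X. Wang, Restriction estimates using multilinear Kakeya, arXiv:2610.17752.

\end{thebibliography}

\end{document}
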